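\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\Lb}{\mathcal L}
\newcommand{\I}{\mathcal I}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tn}[1]{|\!|\!| #1|\!|\!|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A Holley--Stroock principle for quantum Gibbs samplers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a bounded perturbation principle for the Chen--Kastoryano--Gily\'en Gibbs sampler of non-commuting local Hamiltonians, in any dimension and at any positive temperature. A perturbation of total strength $v$ can lower a spectral gap $\lambda\le1$ at most to $e^{-\kappa(1+v)}\lambda^\kappa$, where $\kappa$ does not depend on the size of the system. The same holds for the logarithmic Sobolev constant. Uniform and inverse polynomial gaps are therefore stable under local defects of any fixed strength. The main tool is a Leibniz inequality, linear in one factor and H\"older in the other, for a seminorm attached to a slow mode.
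\end{abstract}

\keywords{Quantum Gibbs sampler, spectral gap, logarithmic Sobolev inequality, bounded perturbation}
\subjclass[2020]{81S22, 82C10, 47D07}

\maketitle

\section{Results}

The lemma of Holley and Stroock \cite{HS} is the basic comparison tool for classical Glauber dynamics. If a bounded function $V$ is added to the Hamiltonian, the spectral gap and the logarithmic Sobolev constant change by a factor $e^{O(\norm V)}$ at most, whatever the size of the system. This is what allows one to change a boundary condition, remove a site or insert an impurity. The proof compares Gibbs weights and jump rates pointwise. For non-commuting Hamiltonians there is no such comparison. The jump operators of a quantum Gibbs sampler are built from the Hamiltonian evolution, so they all change with $V$. Moreover, in dimension two or more the imaginary time evolution of a local operator need not stay bounded \cite{Bo}.

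We ask whether fast mixing nevertheless survives a local perturbation which is not small. The known quantum versions of the lemma do not answer this question. Junge, LaRacuente and Rouz\'e \cite{JLR} compare GNS-symmetric generators having the same jump operators. Becker, Rouz\'e and Salzmann \cite{BRS} change the Gibbs weight on a finite energy subspace, and assume that the forms are comparable and that the new generator is gapped. The stability results of \cite{TZ,SMBB,RF} require weak perturbations. Uniform gaps and logarithmic Sobolev inequalities are also known in one dimension and at high temperature \cite{RFA,BC,Be,CDL}. Here we give a positive answer with no restriction on the dimension or the temperature, and with no assumption on the phase of the system.

Let $\Lambda$ be a set of $n$ sites, all carrying a qubit or all carrying a fermionic mode. The \emph{letters} $A_a$ are the $3n$ single-site Pauli matrices in the first case, and the $2n$ Majorana operators in the second. A \emph{word} is a product of distinct letters (at distinct sites, for qubits), multiplied by a fixed phase which makes it self-adjoint. Words are unitary. For $r,J\ge1$, let $\I(r,J)$ be the set of Hamiltonians
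\begin{equation}
H=\sum_w h_w w,\qquad h_w\in\R,\qquad \sup_{x\in\Lambda}\sum_{w:\,x\in\supp w}|h_w|\le J,
\end{equation}
where the words have at most $r$ letters, and an even number of letters for fermions. We speak of the \emph{lattice case} when $\Lambda\subset\Z^D$ and the words in all the Hamiltonians considered have diameter at most $r$. We write $|H|_1=\sum_w|h_w|$. The inverse temperature is absorbed into $H$, so $J$ is proportional to it and the Gibbs state is $\sigma=e^{-H}/\Tr e^{-H}$.

For an operator $B$, put $B(z)=e^{izH}Be^{-izH}$ and
\begin{equation}
\widehat B(\omega)=\frac1{\sqrt{2\pi}}\int f(t)e^{-i\omega t}B(t)\dd t,\qquad f(t)=(2/\pi)^{1/4}e^{-t^2}.
\end{equation}
The sampler of Chen, Kastoryano and Gily\'en \cite{CKG}, with the Metropolis weight $m(\omega)=e^{-\max(\omega+1/2,\,0)}$, has the jump operators $L_j=m(\omega)^{1/2}\widehat A_a(\omega)$, indexed by $j=(a,\omega)$. Writing $\int\dd j$ for $\sum_a\int\dd\omega$, its generator on observables is
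\begin{equation}\label{eq:gen}
\begin{gathered}
\Lb X=i[G,X]+\int L_j^*XL_j\dd j-\tfrac12(\Gamma X+X\Gamma),\\
\Gamma=\int L_j^*L_j\dd j,\qquad G=\tfrac i2\tanh(\ad_H/4)\,\Gamma .
\end{gathered}
\end{equation}
The operator $KY=-\sigma^{1/4}\Lb(\sigma^{-1/4}Y\sigma^{-1/4})\sigma^{1/4}$ is nonnegative for the Hilbert--Schmidt scalar product, and $K\sigma^{1/2}=0$. We denote its quadratic form by $\E_H(Y)=\langle Y,KY\rangle$ and its eigenvalues by $0=\lambda_0(H)\le\lambda_1(H)\le\cdots$. The \emph{spectral gap} is $\lambda(H)=\lambda_1(H)$. The \emph{logarithmic Sobolev constant} $\alpha(H)$ is the largest $\alpha$ such that $\alpha\Ent_H(Y)\le\E_H(Y)$ for all $Y\ge0$, where
\[
\Ent_H(Y)=\Tr Y^2(\log Y^2-\log\sigma)-\norm Y_2^2\log\norm Y_2^2 .
\]

Our main result is the following.

\begin{thm}\label{thm:main}
For all $r,J,D$ there is $\kappa\ge1$ with the following property. In the lattice case, let $H,H'\in\I(r,J)$ and $k=1+|H'-H|_1$. Then
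\begin{align}
\lambda(H')&\ge e^{-\kappa k}\min(1,\lambda(H))^\kappa,\label{eq:gap}\\
\alpha(H')&\ge e^{-\kappa k}\min(1,\alpha(H))^\kappa.\label{eq:lsi}
\end{align}
For arbitrary $H,H'\in\I(r,J)$, with no geometric assumption, the same bounds hold with an additional factor $n^{-\kappa}$ on the right, and $\kappa$ depends only on $r$ and $J$.
\end{thm}

Thus a gap or a logarithmic Sobolev constant which is uniform in $n$ remains so after a bounded number of defects of any fixed strength are inserted. An inverse polynomial gap survives $O(\log n)$ defects. Since $H$ and $H'$ play symmetric roles, slow relaxation is stable too: a relaxation time at least $e^{cL}$ remains exponentially large in $L$ under every perturbation with $k=o(L)$.

\begin{cor}\label{cor:imp}
In the fermionic lattice case, let $H\in\I(r,J)$ be quadratic in the Majorana operators and let $H'\in\I(r,J)$ be arbitrary. Then $\lambda(H')\ge e^{-2\kappa k}$.
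\end{cor}

This applies to Anderson impurity models at every fixed temperature and interaction strength, with any number of impurities. For a bounded number of interacting modes, Jiang and Ju \cite{JJ} obtain a gap inverse polynomial in both $n$ and the inverse temperature, for a different sampler with global jumps; they also discuss a reduction to one-dimensional samplers. We make no claim about the dependence on the temperature.

Theorem \ref{thm:main} differs from the classical lemma in two ways: its constants depend on $J$, and it loses a power of the gap. We do not know whether the loss of a power can be avoided. The dependence on $J$ cannot, because the literal analogue of the classical statement is false.

\begin{prop}\label{prop:ex}
On two qubits, let $H=-JZ_1Z_2$ and $H'=H+X_1$. There are absolute constants $c,C>0$ such that $\lambda(H)\le Ce^{-2J}$ and $\lambda(H')\ge cJ^{-2}$ for all large $J$.
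\end{prop}

Theorem \ref{thm:main} rests on a statement about the forms themselves: slow modes of $H$ can be carried to slow modes of $H'$ by a linear map.

\begin{thm}\label{thm:forms}
For all $r,J,D$ there are $C\ge1$ and $\theta\in(0,1]$ with the following property. In the lattice case, for $H,H'\in\I(r,J)$ and $k$ as above, there is an invertible operator $W$ with $\norm{W^{\pm1}}\le e^{k/4}$ such that, whenever $\norm Y_2=1$,
\begin{align}
\E_{H'}(WYW^*)&\le e^{Ck}\,\E_H(Y)^\theta\qquad\text{if }\E_H(Y)\le1,\label{eq:transport}\\
\E_{H'}(Y)&\le2\,\E_H(Y)+e^{Ck}.\label{eq:rough}
\end{align}
Without geometric assumption, the same holds with $ne^{Ck}$ in place of $e^{Ck}$, and $C,\theta$ depend only on $r$ and $J$.
\end{thm}

The passage from Theorem \ref{thm:forms} to Theorem \ref{thm:main} is short and is given in Appendix \ref{app:A}. Corollary \ref{cor:imp} and Proposition \ref{prop:ex} are proved in Appendix \ref{app:B}.

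\begin{rem}
The method gives more. The bound \eqref{eq:gap} holds for every eigenvalue $\lambda_j$, with the same $\kappa$. A quasi-polynomial version holds for the Gaussian weight (Remark \ref{rem:gauss}). The Metropolis sampler is as fast, up to a polynomial, as any sampler in a wide class (Proposition \ref{prop:other}). Finally, a uniform lower bound on $\alpha$ implies mixing in time $O(\log n)$ \cite[Theorems 3.2 and 4.3]{MF}, so \eqref{eq:lsi} carries this conclusion over to the perturbed system.
\end{rem}

The operator $W$ in Theorem \ref{thm:forms} is Hastings' quantum belief propagation operator \cite{Ha}. Far from the perturbation, the terms of $\E_{H'}(WYW^*)$ are close to those of $\E_H(Y)$. In a large box around it there is no termwise comparison, and a non-perturbative argument is needed. A similar division, in which a large central box absorbs a local perturbation of any size, is used for transfer operators in \cite{BGK}.

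Inside the box, we must show that a slow mode almost commutes with everything generated by the nearby letters. The closest earlier result is due to Chen and Rouz\'e \cite{CR}, who used a cutoff in frequency to bound commutators with local operators by a power of the Dirichlet form. We use this idea too, but two further difficulties arise. Their estimates involve the operator norm of the observable, which is not controlled for an $L^2$-normalized slow mode. Also, $W$ involves products of unbounded length, and we cannot afford to lose an exponent at each factor. Lemma \ref{lem:leibniz} solves both problems.

\section{Analytic constructions}\label{sec:tools}

From now on, $C\ge1$ and $\theta\in(0,1]$ denote constants which depend only on $r$, $J$ and, in the lattice case, $D$. They may change from line to line. In this section $H\in\I(r,J)$ is fixed, and $B=\sum_\nu B_\nu$ is the decomposition of an operator into eigenvectors of $\ad_H$, so that $B(z)=\sum_\nu e^{i\nu z}B_\nu$.

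\subsection{Complex times and smoothing}

Put
\[
b=\frac1{4rJ},\qquad \tau=\frac b{1+b},\qquad \tn B=\max_{|y|\le b}\norm{B(iy)}.
\]
The norm $\tn\cdot$ is submultiplicative. It is invariant under $B\mapsto B^*$ and under $B\mapsto B(t)$ for real $t$. The next bound is standard.

\begin{lem}\label{lem:word}
Every word $w$ with at most $r$ letters satisfies $\tn w\le2$.
\end{lem}

\begin{proof}
Expand $\ad_H^l(w)$ into nested commutators with words $w_1,\dots,w_l$ of $H$. A term vanishes unless each $w_i$ meets the union of the supports of $w,w_1,\dots,w_{i-1}$, which has at most $ir$ sites. Hence $\norm{\ad_H^l(w)}\le(2rJ)^l\,l!$, and $\tn w\le\sum_l(2rJb)^l=2$.
\end{proof}

We have $\widehat B(\omega)=\sum_\nu\hat f(\omega-\nu)B_\nu$ with $\hat f(\omega)=(2\pi)^{-1/4}e^{-\omega^2/4}$. Shifting the contour of integration by $\pm ib$ in the first case, and completing the square in the second, we get
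\begin{equation}\label{eq:hat}
\norm{\widehat B(\omega)}\le C\tn B\,e^{-b|\omega|},\qquad
\widehat B(\omega)(i/2)=e^{1/4-\omega/2}\,\widehat B(\omega-1).
\end{equation}

Let $\chi$ be the continuous function equal to $1$ on $[-1,1]$, to $0$ outside $[-2,2]$, and affine on the two remaining intervals. With $c_0^{-1}=\int\hat f$, define for $R\ge1$
\begin{equation}\label{eq:S}
\begin{gathered}
S_RB=c_0\int\chi(\omega/R)\widehat B(\omega)\dd\omega=\int\varphi_R(t)B(t)\dd t,\\
\varphi_R(t)=e^{-t^2}\,\frac{\cos Rt-\cos2Rt}{\pi Rt^2}.
\end{gathered}
\end{equation}
The map $S_R$ commutes with real and complex time translations. Let $g(t)=1/\cosh(2\pi t)$.

\begin{lem}\label{lem:smooth}
For $R\ge1$ we have $\int|\varphi_R(t)|e^{\pi|t|}\dd t\le C$ and $\int\varphi_R^2/g\le CR^2$. Moreover,
\[
\norm{B-S_RB}\le C\tn B\,e^{-bR},\qquad \norm{(S_RB)(i/2)}\le Ce^R\norm B .
\]
\end{lem}

\begin{proof}
The fraction in \eqref{eq:S} is bounded by $CR$, and its $L^1$ norm is finite and independent of $R$. This gives the first two bounds. The third follows from $B=c_0\int\widehat B(\omega)\dd\omega$ and the first part of \eqref{eq:hat}. The fourth follows from the second part of \eqref{eq:hat} and $\norm{\widehat B(\omega)}\le\norm B$.
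\end{proof}

We will choose $R$ by means of the elementary inequality
\begin{equation}\label{eq:opt}
\inf_{R\ge1}\bigl(e^Rx+e^{-bR}\bigr)\le4x^\tau\qquad(0\le x\le1).
\end{equation}

\subsection{The Dirichlet form}

Call a family $(L_j)$ \emph{balanced} if there is a measure preserving involution $j\mapsto j'$ such that $L_j(-i/2)=L_{j'}^*$. The jump operators of the sampler form a balanced family, with $(a,\omega)'=(a,-\omega-1)$. This follows from \eqref{eq:hat} and the identity
\begin{equation}\label{eq:weight}
m(\omega)\,e^{\omega+1/2}=m(-\omega-1).
\end{equation}
The next formula is essentially \cite[Lemma X.2]{CR}. We include a proof to fix the normalization.

\begin{lem}\label{lem:form}
For a balanced family, the form associated with \eqref{eq:gen} is
\[
\langle Y,KY\rangle=\iint g(t)\,\norm{L_j(t)Y-YL_j(t-i/2)}_2^2\dd t\dd j .
\]
\end{lem}

\begin{proof}
We have $\int g(t)e^{i\nu t}\dd t=1/(2\cosh(\nu/4))$. Since $\Gamma/2+iG=(1+e^{\ad_H/2})^{-1}\Gamma$, it follows that
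\[
KY=\bar\Gamma Y+Y\bar\Gamma-\int L_j(-i/4)^*\,Y\,L_j(-i/4)\dd j,\qquad \bar\Gamma=\int g(t)\Gamma(t)\dd t .
\]
Expand the square in the statement. The two diagonal terms give $\langle Y,\bar\Gamma Y\rangle$ and, after the substitution $j\mapsto j'$, $\langle Y,Y\bar\Gamma\rangle$. Make the same substitution in one of the two cross terms. Their sum is then the integral over $j$ of
\[
-\sum_{\mu,\nu}\frac{e^{\mu/2}+e^{\nu/2}}{2\cosh((\nu-\mu)/4)}\,\bigl\langle Y,(L_{j,\mu})^*\,Y\,L_{j,\nu}\bigr\rangle .
\]
The fraction equals $e^{(\mu+\nu)/4}$, which gives the last term of $KY$.
\end{proof}

For the sampler, we obtain
\begin{equation}\label{eq:E}
\E_H(Y)=\sum_a\iint g(t)\,\norm{P_{a,\omega}(t)Y-YQ_{a,\omega}(t)}_2^2\dd t\dd\omega,
\end{equation}
where
\[
Q_{a,\omega}=m(-\omega)^{1/2}\widehat A_a(\omega),\qquad
P_{a,\omega}=Q_{a,\omega}(i/2)=m(\omega-1)^{1/2}\widehat A_a(\omega-1).
\]
Each of these operators has the form $\int\psi(u)A_a(u)\dd u$, where $|\psi|\le f$ and $\psi$ does not depend on $H$. By Lemma \ref{lem:word} and \eqref{eq:hat},
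\begin{equation}\label{eq:PQ}
\tn{P_{a,\omega}}+\tn{Q_{a,\omega}}\le C,\qquad \norm{P_{a,\omega}}+\norm{Q_{a,\omega}}\le Ce^{-b|\omega|}.
\end{equation}

\subsection{A seminorm attached to a slow mode}

Fix $Y$ with $\norm Y_2=1$. For an operator $B$, put
\[
\Delta_B(t)=B(t+i/2)Y-YB(t),\qquad d(B)=\Bigl(\int g(t)\norm{\Delta_B(t)}_2^2\dd t\Bigr)^{1/2}.
\]
This is a seminorm, and $\E_H(Y)=\sum_a\int m(-\omega)\,d(\widehat A_a(\omega))^2\dd\omega$. We have $g(t-u)\le e^{2\pi|u|}g(t)$ and $\Delta_{B_1B_2}(t)=B_1(t+i/2)\Delta_{B_2}(t)+\Delta_{B_1}(t)B_2(t)$. Therefore
\begin{gather}
d(B(u))\le e^{\pi|u|}d(B)\quad(u\in\R),\qquad d(S_RB)\le Cd(B),\label{eq:dshift}\\
d(B_1B_2)\le\norm{B_1(i/2)}\,d(B_2)+d(B_1)\,\norm{B_2}.\label{eq:dprod}
\end{gather}
At low temperature, $d(B)$ need not be bounded uniformly in $n$, even for a letter. We therefore work with
\begin{equation}
N(B)=\min_{\tilde B}\bigl(\norm{B-\tilde B}+d(\tilde B)\bigr).
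\end{equation}
This is again a seminorm, and
\[
N(1)=0,\qquad N(B)\le\norm B,\qquad N(B(u))\le e^{\pi|u|}N(B).
\]
Below, $\tilde B$ denotes a minimizer. It satisfies $\norm{\tilde B}\le2\norm B$.

\begin{lem}[Leibniz inequality]\label{lem:leibniz}
There is $C_0\ge1$, depending only on $r$ and $J$, such that for all $B_1,B_2$,
\[
N(B_1B_2)\le C_0\norm{B_2}\,N(B_1)+C_0\tn{B_1}\,\norm{B_2}^{1-\tau}N(B_2)^\tau .
\]
\end{lem}

\begin{proof}
We may assume $\norm{B_2}=1$. We approximate $B_1B_2$ by $B\tilde B_2$, where $B=S_R\tilde B_1$. By Lemma \ref{lem:smooth},
\begin{align*}
\norm{B_1B_2-B\tilde B_2}&\le\norm{B_1}\norm{B_2-\tilde B_2}+2\norm{B_1-S_RB_1}+2\norm{S_R(B_1-\tilde B_1)}\\
&\le\norm{B_1}N(B_2)+C\tn{B_1}e^{-bR}+CN(B_1).
\end{align*}
By \eqref{eq:dprod}, \eqref{eq:dshift} and Lemma \ref{lem:smooth},
\[
d(B\tilde B_2)\le\norm{B(i/2)}\,d(\tilde B_2)+2d(B)\le Ce^R\norm{B_1}N(B_2)+CN(B_1).
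\]
Adding these bounds gives $N(B_1B_2)\le CN(B_1)+C\tn{B_1}\bigl(e^RN(B_2)+e^{-bR}\bigr)$. We conclude with \eqref{eq:opt}.
\end{proof}

Because the inequality is linear in $N(B_1)$, a long product built by multiplying on the right loses the exponent $\tau$ only once. Here is the continuous version of this fact.

\begin{lem}\label{lem:ode}
Let $Z_0=1$ and $\partial_uZ_u=Z_uF_u$ on $[0,1]$. Assume that $\norm{F_u}\le k$, $N(F_u)\le k\eta$ and $\tn{Z_u}\le M$ for all $u$. Then $N(Z_1)\le Me^{C_0k}\eta^\tau$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:leibniz},
\[
N(Z_u)\le\int_0^uN(Z_vF_v)\dd v\le C_0k\int_0^u\bigl(N(Z_v)+M\eta^\tau\bigr)\dd v .
\]
Gronwall's lemma gives the result.
\end{proof}

The last two lemmas pass from the Dirichlet form to $N$ and back. Put
\[
\delta=\max_aN(A_a)\le1 .
\]

\begin{lem}\label{lem:in}
If $\E_H(Y)\le1$, then $\delta\le C\,\E_H(Y)^{\tau/2}$. In all cases, $N(w)\le C\delta^\tau$ for every word $w$ with at most $r$ letters.
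\end{lem}

\begin{proof}
By \eqref{eq:S} and the Cauchy--Schwarz inequality,
\[
d(S_RA_a)\le c_0\Bigl(\int_{-2R}^{2R}\frac{\dd\omega}{m(-\omega)}\Bigr)^{1/2}\E_H(Y)^{1/2}\le Ce^R\,\E_H(Y)^{1/2}.
\]
Also $\norm{A_a-S_RA_a}\le Ce^{-bR}$, so \eqref{eq:opt} gives the first claim. For the second, append the letters of $w$ one at a time, using Lemmas \ref{lem:word} and \ref{lem:leibniz}.
\end{proof}

\begin{lem}\label{lem:out}
If $\tn B\le M$ and $\tn{B(i/2)}\le M$, then
\[
\norm{B(i/2)Y-YB}_2\le CM^{1-\tau}N(B)^\tau .
\]
\end{lem}

\begin{proof}
We may assume $M=1$. The operator to be estimated is
\[
\Delta_B(0)=\Delta_{B-S_RB}(0)+\Delta_{S_R(B-\tilde B)}(0)+\int\varphi_R(t)\Delta_{\tilde B}(t)\dd t .
\]
Apply Lemma \ref{lem:smooth} to both $B$ and $B(i/2)$ in the first term, and the Cauchy--Schwarz inequality in the third. The three terms have Hilbert--Schmidt norms at most $Ce^{-bR}$, $Ce^R\norm{B-\tilde B}$ and $CR\,d(\tilde B)$ respectively. We conclude with \eqref{eq:opt}.
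\end{proof}

\section{Proof of Theorem \ref{thm:forms}}\label{sec:proof}

Let $V=H'-H$ and, for $s\in[0,1]$, let $H_s=H+sV\in\I(r,J)$. We write $B^s(z)=e^{izH_s}Be^{-izH_s}$, and $\tn\cdot_s$ for the corresponding norm. The notations $B(z)$, $\tn\cdot$, $N$ and $\delta$ still refer to $H$ and to a fixed $Y$ with $\norm Y_2=1$. Since $k\ge1$, constant factors can be absorbed into $e^{Ck}$.

We recall the construction of \cite{Ha}. The positive function $p(t)=\pi^{-1}\log\coth(\pi|t|)$ satisfies
\[
\int p(t)e^{i\nu t}\dd t=\frac{\tanh(\nu/4)}\nu,\qquad\int p=\frac14,\qquad\int p(t)e^{|t|}\dd t<\infty .
\]
Define
\begin{equation}
\Phi_s=\int p(t)V^s(t)\dd t,\qquad \partial_sW_s=-\Phi_sW_s,\qquad W_0=1,\qquad W=W_1 .
\end{equation}
Then $\Phi_s$ is self-adjoint and $\norm{W_s^{\pm1}}\le e^{k/4}$. In an eigenbasis of $H_s$, one checks that $\partial_se^{-H_s/2}=-\Phi_se^{-H_s/2}-e^{-H_s/2}\Phi_s$. Hence
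\begin{equation}\label{eq:qbp}
e^{-H'/2}=We^{-H/2}W^* .
\end{equation}

We need two estimates on these objects. The first uses no geometry.

\begin{lem}\label{lem:near}
For $s\in[0,1]$, we have $\tn{W_s^{\pm1}}\le e^{2k}$, and $\tn B\le e^{2k}\tn B_s$ for all $B$. Moreover, for every word $w$ with at most $r$ letters and every real $t$,
\begin{equation}\label{eq:near}
N(w^s(t))\le e^{k+|t|}\delta^\theta,\qquad N(W^*)+N\bigl((W^*)^{-1}\bigr)\le e^{Ck}\delta^\theta .
\end{equation}
\end{lem}

\noindent Its proof is given in Section \ref{sec:near}. The second estimate says that distant letters hardly feel the perturbation.

\begin{lem}\label{lem:far}
In the lattice case, the quantities
\[
\zeta_a(t)=\norm{W^{-1}A_a^1(t)W-A_a(t)}+\norm{A_a^1(t)-A_a(t)}
\]
satisfy $\sum_a\zeta_a(t)\le e^{Ck}(1+|t|)^{D+1}$.
\end{lem}

\begin{proof}
Let $w$ be a word occurring in $V$, and let $A_a$ be a letter at the site $x$. The Lieb--Robinson bound (see \cite{LR}, and \cite{NSY} for fermions, where $w$ is even) states that
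\[
\norm{[w^s(t),A_a]}\le Ce^{C|t|-\dist(x,\supp w)}.
\]
The commutator also has norm at most $2$. Summing over $a$ and $w$, we get
\[
\sum_a\norm{[V^s(u),A_a^s(t)]}\le Ck(1+|t-u|)^D .
\]
Now
\begin{align*}
\partial_sA_a^s(t)&=i\int_0^t[V^s(u),A_a^s(t)]\dd u,\\
\partial_s\bigl(W_s^{-1}A_a^s(t)W_s\bigr)&=W_s^{-1}\bigl([\Phi_s,A_a^s(t)]+\partial_sA_a^s(t)\bigr)W_s .
\end{align*}
Take norms, sum over $a$ and integrate over $s\in[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:forms}]
For given $a,\omega,t$, write $P=P_{a,\omega}(t)$ and $Q=Q_{a,\omega}(t)$. Let $P',Q'$ be the same operators for $H'$, the evolution by time $t$ being also that of $H'$. Put
\[
P^\flat=W^{-1}P'W,\qquad Q^\flat=W^*Q'(W^*)^{-1},\qquad x_a(\omega,t)=\norm{P^\flat Y-YQ^\flat}_2 .
\]
Since $P'WYW^*-WYW^*Q'=W(P^\flat Y-YQ^\flat)W^*$, formula \eqref{eq:E} for $H'$ gives
\begin{equation}\label{eq:sum}
\E_{H'}(WYW^*)\le e^k\sum_a\iint g(t)\,x_a(\omega,t)^2\dd t\dd\omega .
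\end{equation}

We first bound $x_a$ without using geometry. We have $P'e^{-H'/2}=e^{-H'/2}Q'$. By \eqref{eq:qbp}, this becomes $P^\flat e^{-H/2}=e^{-H/2}Q^\flat$, that is,
\[
P^\flat=Q^\flat(i/2).
\]
By \eqref{eq:PQ} for $H'$ and Lemma \ref{lem:near}, both $\tn{P^\flat}$ and $\tn{Q^\flat}$ are at most $e^{Ck}$. Furthermore,
\[
N(Q')\le\int f(u)N(A_a^1(t+u))\dd u\le Ce^{k+|t|}\delta^\theta .
\]
Two applications of Lemma \ref{lem:leibniz}, together with \eqref{eq:near}, give $N(Q^\flat)\le e^{Ck+|t|}\delta^\theta$. Lemma \ref{lem:out} then yields $x_a\le e^{Ck+|t|}\delta^\theta$. On the other hand, $x_a\le e^{Ck-b|\omega|}$ by \eqref{eq:PQ}. Taking the geometric mean, we obtain
\begin{equation}\label{eq:xi}
x_a(\omega,t)\le\xi(\omega,t):=e^{Ck}\delta^\theta e^{|t|/2-b|\omega|/2}.
\end{equation}
There are at most $3n$ letters, so \eqref{eq:sum} gives $\E_{H'}(WYW^*)\le ne^{Ck}\delta^\theta$. With Lemma \ref{lem:in}, this is the general form of \eqref{eq:transport}. The general form of \eqref{eq:rough} is immediate from \eqref{eq:E} and \eqref{eq:PQ}.

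Assume now that we are in the lattice case. Put
\[
x_a^0(\omega,t)=\norm{PY-YQ}_2,\qquad \rho_a(t)=2\int f(u)\zeta_a(t+u)\dd u .
\]
Note that $W^*A_a^1(t)(W^*)^{-1}$ is the adjoint of $W^{-1}A_a^1(t)W$, and that $A_a(t)$ is self-adjoint. Hence $\norm{P^\flat-P}+\norm{Q^\flat-Q}\le\rho_a(t)$, and $x_a\le x_a^0+\rho_a$. We use this bound at the distant sites, where $\rho_a\le\xi$, and \eqref{eq:xi} at the others. In both cases $x_a\le x_a^0+\min(\xi,\rho_a)$, so
\[
x_a^2\le2(x_a^0)^2+2\xi\rho_a .
\]
Lemma \ref{lem:far} gives $\sum_a\rho_a(t)\le e^{Ck}(1+|t|)^{D+1}$. Inserting this into \eqref{eq:sum}, we get
\begin{equation}\label{eq:final}
\E_{H'}(WYW^*)\le e^{Ck}\bigl(\E_H(Y)+\delta^\theta\bigr),
\end{equation}
and \eqref{eq:transport} follows from Lemma \ref{lem:in}.

In the same way, $\norm{P'Y-YQ'}_2\le x_a^0+\min(Ce^{-b|\omega|},\rho_a)$. The square of this quantity is at most $2(x_a^0)^2+Ce^{-b|\omega|}\rho_a$. Integrating and summing gives \eqref{eq:rough}.
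\end{proof}

\begin{rem}\label{rem:gauss}
Apart from the first claim of Lemma \ref{lem:in}, the proof uses only \eqref{eq:weight} and $0<m\le1$. It therefore applies to the Gaussian weight $m(\omega)=e^{-(\omega+1)^2/2}$. For this weight, the factor $e^R$ in the proof of Lemma \ref{lem:in} becomes $e^{3R^2}$, so that $\delta\le C\exp\bigl(-\theta\sqrt{\log(1/\E_H(Y))}\bigr)$. In the lattice case, \eqref{eq:final} and the min--max argument of Appendix \ref{app:A} give
\[
\lambda(H')\ge\exp\Bigl(-C\bigl(k+|\log\min(1,\lambda(H))|\bigr)^2\Bigr).
\]
In particular, uniform gaps are stable for the Gaussian sampler as well.
\end{rem}

The same lemmas compare different samplers for one Hamiltonian. The next statement covers the samplers of \cite{DLL} when the couplings are words and the filters decay exponentially in time.

\begin{prop}\label{prop:other}
Let $H\in\I(r,J)$ satisfy $\lambda(H)\le1$, and let $0<\eta\le1$. Let $L_1,\dots,L_M$ be a balanced family of the form $L_j=\int\psi_j(u)w_j(u)\dd u$, where the words $w_j$ have at most $r$ letters and $\int|\psi_j(u)|e^{\eta|u|}\dd u\le1$. Then the spectral gap of the corresponding generator \eqref{eq:gen} is at most $CM\lambda(H)^\theta$, where $C$ and $\theta$ depend only on $r$, $J$ and $\eta$.
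\end{prop}

\begin{proof}
Let $Y\perp\sigma^{1/2}$ be a unit vector with $\E_H(Y)=\lambda(H)$. By Lemma \ref{lem:in},
\[
N(w_j(u))\le\min\bigl(1,Ce^{\pi|u|}\delta^\tau\bigr)\le Ce^{\eta|u|}\delta^{\tau\eta/\pi}.
\]
The operator $B=L_j(t-i/2)=L_{j'}^*(t)$ therefore satisfies $N(B)\le Ce^{|t|}\delta^{\tau\eta/\pi}$. Moreover, $\tn B\le2$ and $\tn{B(i/2)}\le2$. By Lemmas \ref{lem:out} and \ref{lem:form}, the value at $Y$ of the form of the new generator is at most $CM\delta^\theta$. Lemma \ref{lem:in} concludes the proof.
\end{proof}

\section{Proof of Lemma \ref{lem:near}}\label{sec:near}

We start with the norms $\tn\cdot$. Let $|y|\le b$. Lemma \ref{lem:word}, applied to $H_s$, gives $\norm{V^s(t+iy)}\le2k$ for real $t$. The operator $M^{s,u}_y=e^{-yH_s}e^{yH_u}$ satisfies $\partial_yM_y^{s,u}=(u-s)V^s(iy)M_y^{s,u}$. Hence
\[
\norm{M_y^{s,u}}\le e^{2bk}\le e^k .
\]
Since $B(iy)=M_y^{0,s}B^s(iy)M_y^{s,0}$, we get $\tn B\le e^{2k}\tn B_s$.

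Next, $T_s=e^{-yH_s}W_se^{yH}$ satisfies $T_0=1$ and
\[
\partial_sT_s=-\Bigl(\int_0^yV^s(iu)\dd u+\int p(t)V^s(t+iy)\dd t\Bigr)T_s .
\]
The operator in parentheses has norm at most $2bk+k/2\le k$, so $\norm{T_s^{\pm1}}\le e^k$. As $W_s(iy)=M_y^{0,s}T_s$, it follows that $\tn{W_s^{\pm1}}\le e^{2k}$.

Fix $s$ and consider the unitary operators $U_t=e^{itH_s}e^{-itH}$. We have $U_t(iy)=M_y^{0,s}e^{itH_s}M_y^{s,0}e^{-itH}$. Therefore
\begin{equation}\label{eq:U}
\tn{U_t}\le e^{2k}\qquad\text{for all }t\in\R .
\end{equation}
It is important that this bound does not grow with $t$.

We turn to the seminorm $N$. By Lemma \ref{lem:in}, $N(V)\le Ck\delta^\tau$. Since $\partial_tU_t=U_t\cdot isV(t)$, Lemma \ref{lem:ode} and \eqref{eq:U} give
\[
N(U_h)\le e^{Ck}\delta^\theta\qquad\text{for }|h|\le1 .
\]
For general $t\ne0$, write $t=lh$ with $l=\lceil|t|\rceil$. We have $U_{(j+1)h}=U_{jh}\cdot U_h(jh)$, where the last factor is $U_h$ evolved by $H$ for the time $jh$. By Lemma \ref{lem:leibniz} and \eqref{eq:U},
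\[
N(U_{(j+1)h})\le C_0N(U_{jh})+C_0e^{2k}\bigl(e^{\pi j}N(U_h)\bigr)^\tau .
\]
Starting from $N(U_0)=0$, we get
\[
N(U_t)\le l\,C_0^l\,e^{2k+\pi l}N(U_h)^\tau\le e^{C(k+|t|)}\delta^\theta .
\]
A bound of the same form holds for $U_t^*=U_{-t}(t)$.

Now $w^s(t)=U_t\,w(t)\,U_t^*$ and $N(w(t))\le Ce^{\pi|t|}\delta^\tau$. Two more applications of Lemma \ref{lem:leibniz} give $N(w^s(t))\le e^{C(k+|t|)}\delta^\theta$. Since also $N(w^s(t))\le1$, we may raise the right-hand side to the power $1/C$. This proves the first part of \eqref{eq:near}.

Summing over the words of $V$ and integrating against $p$, we deduce that $N(\Phi_s)\le Cke^k\delta^\theta$. Also $\norm{\Phi_s}\le k$. We apply Lemma \ref{lem:ode} twice, with $M=e^{4k}$: first to
\[
Z_u=W_u^*,\qquad F_u=-\Phi_u,
\]
and then to
\[
Z_u=(W^*)^{-1}W_{1-u}^*,\qquad F_u=\Phi_{1-u}.
\]
The endpoints $Z_1$ are $W^*$ and $(W^*)^{-1}$ respectively. This proves the second part of \eqref{eq:near}. \qed

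\appendix

\section{From Theorem \ref{thm:forms} to Theorem \ref{thm:main}}\label{app:A}

We treat the lattice case. In the general case, replace $e^{Ck}$ by $ne^{Ck}$ throughout.

Assume that $\lambda_j(H)\le1$, and let $\mathcal V$ be the span of the first $j+1$ eigenvectors of $K$. For a unit vector $Y\in\mathcal V$, we have $\norm{WYW^*}_2\ge e^{-k/2}$ and $\E_{H'}(WYW^*)\le e^{Ck}\lambda_j(H)^\theta$. The space $W\mathcal VW^*$ has dimension $j+1$, so the min--max principle gives $\lambda_j(H')\le e^{Ck}\lambda_j(H)^\theta$. Exchanging $H$ and $H'$, we see that either $\lambda_j(H')>1$, or $\lambda_j(H')\ge e^{-Ck/\theta}\lambda_j(H)^{1/\theta}$. This proves \eqref{eq:gap}, for every eigenvalue.

For \eqref{eq:lsi}, we use three standard facts.

\smallskip
(i) \emph{The inequality $\alpha(H)\Ent_H(Y)\le\E_H(Y)$ holds for all self-adjoint $Y$.} Indeed, $e^{-tK}$ preserves positive operators and $\langle Y_+,Y_-\rangle=0$. Hence $\langle Y_+,KY_-\rangle\le0$, so that $\E_H(|Y|)\le\E_H(Y)$, while $\Ent_H(|Y|)=\Ent_H(Y)$.

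\smallskip
(ii) \emph{We have $\alpha(H)\le\lambda(H)$.} Take a self-adjoint unit eigenvector $Z\perp\sigma^{1/2}$ for $\lambda(H)$. The operator $Y=\sigma^{1/2}+sZ$ is positive for small $s$. Jensen's inequality gives $\Tr\rho(\log\rho-\log\sigma)\ge-2\log\Tr\rho^{1/2}\sigma^{1/2}$ for every state $\rho$. Applied to $\rho=Y^2/\norm Y_2^2$, it yields $\Ent_H(Y)\ge(1+s^2)\log(1+s^2)\ge s^2$, whereas $\E_H(Y)=s^2\lambda(H)$.

\smallskip
(iii) \emph{For $Y\ge0$ and $Z=Y-\langle\sigma^{1/2},Y\rangle\sigma^{1/2}$, we have}
\[
\Ent_H(Y)\le\Ent_H(Z)+2\norm Z_2^2 .
\]
This is the quantum Rothaus inequality \cite{OZ}. It also follows from the theorem of Ricard and Xu \cite{RX}, which gives
\[
\norm X_{q,\sigma}^2\ge|\Tr\sigma X|^2+(q-1)\norm{X-\Tr\sigma X}_{q,\sigma}^2\qquad(1<q\le2)
\]
for the norms $\norm X_{q,\sigma}=\norm{\sigma^{1/2q}X\sigma^{1/2q}}_q$. There is equality at $q=2$, and (iii) is the comparison of the derivatives at that point, for $X=\sigma^{-1/4}Y\sigma^{-1/4}$.

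\smallskip
Let $a=\min(1,\alpha(H))$, which we may assume positive, and let $\sigma'$ be the Gibbs state of $H'$. Take $Y\ge0$, and let $Z$ be its component orthogonal to $\sigma'^{1/2}$. Since $\norm{\log\sigma-\log\sigma'}\le2k$, facts (iii) and (i) give
\[
\Ent_{H'}(Y)\le\Ent_H(Z)+(2k+2)\norm Z_2^2\le a^{-1}\E_H(Z)+(2k+2)\norm Z_2^2 .
\]
By \eqref{eq:rough}, with $H$ and $H'$ exchanged, the right-hand side is at most $a^{-1}\bigl(2\E_{H'}(Z)+e^{Ck}\norm Z_2^2\bigr)$. By \eqref{eq:gap} and (ii), $\norm Z_2^2\le e^{\kappa k}a^{-\kappa}\E_{H'}(Z)$. Finally, $\E_{H'}(Z)=\E_{H'}(Y)$. Hence $\Ent_{H'}(Y)\le e^{Ck}a^{-\kappa-1}\E_{H'}(Y)$, which is \eqref{eq:lsi} for a larger $\kappa$. \qed

\section{Two computations}\label{app:B}

Put $\mu(\nu)=\int m(\omega)\hat f(\omega-\nu)^2\dd\omega$. We have $m(\omega)\le e^{-\omega-1/2}$ and $m(\omega)+m(-\omega)\ge e^{-1/2}$. Hence
\[
\mu(\nu)\le e^{-\nu},\qquad \mu(\nu)+\mu(-\nu)\ge e^{-1/2}.
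\]

\begin{proof}[Proof of Corollary \ref{cor:imp}]
By \eqref{eq:gap}, it is enough to show that $\lambda(H)\ge e^{-1/2}$ for quadratic $H$. Similar computations appear in \cite{TZ,SMBB}.

The generator is invariant under real orthogonal changes of the Majorana operators. We may therefore assume that $H=\sum_j\epsilon_jc_j^*c_j$ up to a constant. Then $G=0$ and $\Lb=\sum_j\Lb_j$, where $\Lb_j$ has the jump operators $c_j$ and $c_j^*$, with rates $2\mu(-\epsilon_j)$ and $2\mu(\epsilon_j)$. Put $r_j=\mu(\epsilon_j)+\mu(-\epsilon_j)$.

Consider a product $X=X_1\cdots X_n$, in which each $X_j$ is $c_j$, or $c_j^*$, or a function of $c_j^*c_j$. In the first two cases $\Lb_jX=-r_jX$. In the third case $\Lb_j$ acts only on the factor $X_j$. If $X$ is even, it acts as the generator of a two-state chain, with eigenvalues $0$ and $-2r_j$ and with constants as kernel. If $X$ is odd, it acts as the conjugate of this generator by multiplication by $1-2c_j^*c_j$.

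The eigenvalues of $-\Lb$ are therefore sums $\sum_jl_jr_j$ with $l_j\in\{0,1,2\}$. If all the $l_j$ vanish, no factor is odd, so $X$ is even and hence constant. Thus $\lambda(H)\ge\min_jr_j\ge e^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ex}]
For $H=-JZ_1Z_2$, the sampler acts on diagonal observables as a classical chain, in which a flip changing the energy by $\nu$ has rate $2\mu(\nu)$. Testing with $Z_1$ gives $\lambda(H)\le Ce^{-2J}$.

For $H'$, put $s=\sqrt{J^2+1}$. Then $H'^2=s^2$, and $\Pi=(1-H'/s)/2$ is the projection onto the two-dimensional ground space. The operators $Z_2$ and $X_1X_2$ commute with $H'$ and anticommute with each other. From $X_2H'+H'X_2=2X_1X_2$ we get
\begin{equation}\label{eq:ex}
\Pi X_2\Pi=-s^{-1}X_1X_2\Pi .
\end{equation}

Let $Y\perp\sigma'^{1/2}$ be a self-adjoint unit vector, and put $\varepsilon=\E_{H'}(Y)^{1/2}+e^{-s}$. We use \eqref{eq:E} for $H'$, whose Bohr frequencies are $0$ and $\pm2s$.

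For $|\omega-2s|\le1$, we have $P_{a,\omega}=O(e^{-s})$ and $Q_{a,\omega}=\hat f(\omega-2s)\Pi^\perp A_a\Pi+O(e^{-s})$. Time evolution multiplies the main term by a phase, so $Y\Pi^\perp A_a\Pi=O(\varepsilon)$. By \eqref{eq:ex}, both nonzero singular values of $\Pi^\perp X_2\Pi$ equal $\sqrt{1-s^{-2}}$. Hence $Y\Pi^\perp=O(\varepsilon)$, and $Y=\Pi Y\Pi+O(\varepsilon)$.

For $0\le\omega\le1$, both $P_{a,\omega}$ and $Q_{a,\omega}$ equal
\[
m(-\omega)^{1/2}\hat f(\omega)\,\bigl(\Pi A_a\Pi+\Pi^\perp A_a\Pi^\perp\bigr)+O(e^{-s}).
\]
Hence $[\Pi A_a\Pi,\Pi Y\Pi]=O(\varepsilon)$. Take $A_a=Z_2$ and $A_a=X_2$. By \eqref{eq:ex}, the operator $\Pi Y\Pi$ commutes up to $O(s\varepsilon)$ with two anticommuting involutions of the ground space. So $Y$ is within $O(s\varepsilon)$ of a multiple of $\Pi$.

Since $\sigma'^{1/2}=\Pi/\sqrt2+O(e^{-s})$ and $Y$ is a unit vector orthogonal to it, $s\varepsilon$ is bounded below. This gives $\lambda(H')\ge cJ^{-2}$ for large $J$.
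\end{proof}

\end{document}
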